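# Sharp moment conditions for $t^{-3/2}$ dispersive estimates on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egorova, Holzleitner and Teschl proved that if $H=-d^2/dx^2+V$ has a zero-energy resonance and $V\in L^1_3$, then $e^{-itH}P_{ac}$ has rank one up to $O(t^{-3/2})$ as a map $L^1_2\to L^\infty_{-2}$. We prove that it has rank one up to $O(t^{-3/2})$ for every $V\in L^1_1$, in the stronger norm $L^1_1\to L^\infty_{-1}$. For $V\in L^1_2$ we compute the leading term and find a necessary and sufficient condition for their estimate. Without a resonance we obtain $t^{-3/2}$ decay for $V\in L^1_1$ instead of $L^1_2$. We show that the moment conditions and the weights are sharp.

## 1. Results

Write $\langle x\rangle=1+|x|$ and $\|\psi\|_{L^p_\sigma}=\|\langle x\rangle^\sigma\psi\|_{L^p}$. Let $V\in L^1_1(\mathbb R)$ be real and $H=-d^2/dx^2+V$. We call $V$ *resonant* if $Hf_0=0$ has a nonzero bounded solution. We take $f_0$ real and normalize its limits $c_\pm=f_0(\pm\infty)$ by $c_+^2+c_-^2=2$.

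Let $K_t(x,y)$ be the kernel of $e^{-itH}P_{ac}$, and put
$$N_t(x,y)=(4\pi it)^{1/2}K_t(x,y).$$
An error $O(\langle x\rangle^\sigma\langle y\rangle^\sigma/t)$ in $N_t$ is the same as an error $O(t^{-3/2})$ for the propagator in $L^1_\sigma\to L^\infty_{-\sigma}$. Unless stated otherwise, $t\ge1$ and constants are independent of $t,x,y$.

### Previous results

Egorova, Kopylova, Marchenko and Teschl [EKMT] proved that $N_t$ is bounded for $V\in L^1_1$, extending [GS]. The best $t^{-3/2}$ estimates known to me are the following.

* **Resonant case.** For $V\in L^1_3$, Egorova, Holzleitner and Teschl [EHT, Theorem 1.1] proved
$$|N_t(x,y)-f_0(x)f_0(y)|\le C\langle x\rangle^2\langle y\rangle^2/t. \tag{1}$$
Goldberg [G] had proved this for $V\in L^1_4$.

* **Non-resonant case.** For $V\in L^1_2$, Mizutani [M] proved
$$|N_t(x,y)|\le C\langle x\rangle\langle y\rangle/t. \tag{2}$$
Another proof is in [EKMT]. Earlier, Schlag [S] assumed $L^1_4$ and Goldberg [G] assumed $L^1_3$.

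### New results

**Theorem 1.** *Let $V\in L^1_1$.*

*(a) If $V$ is not resonant, then (2) holds.*

*(b) If $V$ is resonant, fix $x_0$ with $f_0(x_0)\ne0$ and put*
$$m(t)=\frac{N_t(x_0,x_0)}{f_0(x_0)^2},\qquad \phi_t(x)=f_0(x_0)\frac{N_t(x,x_0)}{N_t(x_0,x_0)}.$$
*Then $m(t)\to1$. For all large $t$ we have $|\phi_t|\le C$ and*
$$|N_t(x,y)-m(t)\phi_t(x)\phi_t(y)|\le C\langle x\rangle\langle y\rangle/t. \tag{3}$$

*(c) If $V\in L^1_{1+s}$ is resonant and $0\le s\le1$, then $|\phi_t(x)-f_0(x)|\le C(\langle x\rangle/\sqrt t)^{1+s}$ for large $t$, and*
$$\|e^{-itH}P_{ac}\psi\|_{L^\infty_{-1}}\le Ct^{-1-s/2}\|\psi\|_{L^1_{1+s}}\quad\text{whenever }\int f_0\psi=0.$$

Thus data orthogonal to the resonance decay at an integrable rate as soon as $V\in L^1_{1+\varepsilon}$.

With more decay, the leading term becomes explicit. Define
$$\mu(t)=\int_{\mathbb R}\big(1-e^{iy^2/t}\big)\operatorname{sgn}(y)\,f_0(y)f_0'(y)\,dy .$$
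If $f_0'\in L^1_s$ with $0\le s\le2$, then $\mu(t)=O(t^{-s/2})$.

The condition $f_0'\in L^1_s$ holds if $V\in L^1_{1+s}$. More generally, it holds if $V\in L^1_1$ and $Q\in L^1_s$, where $Q(x)=\int_x^{\pm\infty}V$ for $\pm x>0$. Indeed, for $x>0$,
$$f_0'(x)=-\int_x^\infty Vf_0=-Q(x)f_0(x)-\int_x^\infty Qf_0'. \tag{4}$$
The first equality gives $|f_0'(x)|\le C/\langle x\rangle$. The claim follows from the second equality and Tonelli's theorem, and $x<0$ is symmetric.

**Theorem 2.** *Let $V\in L^1_1$ be resonant and $f_0'\in L^1_s$, where $0<s\le1$. Then*
$$\Big|N_t(x,y)-(1+\mu(t))\,e^{i(x^2+y^2)/4t}f_0(x)f_0(y)\Big|\le C\Big(\frac{\langle x\rangle\langle y\rangle}{t}\Big)^{s}. \tag{5}$$
*In particular, (5) holds with $s=1$ for every resonant $V\in L^1_2$.*

**Corollary 3.** *Let $V\in L^1_1$ be resonant.*

*(a) If $f_0'\in L^1_1$, for instance if $V\in L^1_2$, then (1) holds if and only if $\mu(t)=O(1/t)$.*

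*(b) If $f_0'\in L^1_2$, for instance if $Q\in L^1_2$, then (1) holds, and so does the stronger estimate*
$$|N_t(x,y)-e^{i(x^2+y^2)/4t}f_0(x)f_0(y)|\le C\langle x\rangle\langle y\rangle/t.$$

This follows from (5) with $s=1$, since $|e^{i(x^2+y^2)/4t}-1|\le\langle x\rangle^2\langle y\rangle^2/t$.

The corollary extends (1) itself well beyond $L^1_3$. For examples, take $V=f''/f$ with $f$ smooth and bounded between positive constants, so that $f_0$ is a multiple of $f$.

* Let $f$ be constant near $-\infty$ and $f'=\sin(x^3)/(x^4\log^2x)$ near $+\infty$. Then $V\in L^1_1$ and (1) holds, but $V\notin L^1_\sigma$ for any $\sigma>1$.
* Let $f^2=1+x(1+x^2)^{-\alpha}$ with $\alpha>1$. Then $V\sim c\operatorname{sgn}(x)|x|^{-1-2\alpha}$ and $\mu\equiv0$, so (1) holds.

In general, however, the time-dependent corrections in (3) and (5) cannot be omitted.

**Theorem 4 (sharpness).** *In (a) and (b), let $V\in L^1_1$ be resonant, and suppose that $V$ or $-V$ is nonnegative outside a compact set.*

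*(a) Estimate (1) holds if and only if $V\in L^1_3$.*

*(b) Suppose also that $V=0$ near $-\infty$. There is a function $c(t)$ with $N_t(x,y)=c(t)f_0(x)f_0(y)+O(1/t)$ for each fixed $x,y$ if and only if $V\in L^1_2$.*

*(c) The potential $V=-\frac3{16}\langle x\rangle^{-2}$ lies in $L^1_\sigma$ for all $\sigma<1$. For this potential, no operators $\Pi_t$ of rank at most one satisfy $\|e^{-itH}P_{ac}-\Pi_t\|_{L^1_1\to L^\infty_{-1}}=o(t^{-5/4})$.*

*(d) If $V=0$ and $\sigma\ge0$, then $\|e^{-itH}-\Pi\|_{L^1_\sigma\to L^\infty_{-\sigma}}\ge ct^{-1/2-\sigma}$, with $c>0$, for every $\Pi$ of rank at most one.*

Taking $f$ constant near $-\infty$, and $f=1+x^{-2}$ or $f=1+x^{-1}$ near $+\infty$, gives borderline potentials for which the estimate in (a) or (b), respectively, fails.

### Method

We use the Wiener algebra approach of [GS, EKMT, EHT], with two further ideas. First, applying $k\partial_k$ to the scattering data costs no moment of $V$, even in the Wiener norm and in the resonant case. Second, the Fresnel integral minus its leading term obeys the Leibniz rule up to a small error. This makes $m(t)$ computable.

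## 2. Two algebras and a Fresnel functional

For $s\ge0$, let $\mathcal M_s$ be the Banach algebra of functions
$$F(k)=\int e^{ikp}\,d\sigma_F(p),\qquad \|F\|_s=\int\langle p\rangle^s\,d|\sigma_F|(p)<\infty,$$
where $\sigma_F$ is a complex measure. The Wiener algebra $\mathcal A$ is the closed ideal of $\mathcal M_0$ given by absolutely continuous measures.

Let $\Lambda=k\partial_k$. Let $\mathcal B_s$ consist of those $F\in\mathcal M_s$ for which $kF\in C^1(\mathbb R)$ and $\Lambda F:=\partial_k(kF)-F\in\mathcal M_s$. By the Leibniz rule, it is a Banach algebra with norm $\|F\|_s+\|\Lambda F\|_s$. Both algebras are invariant under $k\mapsto-k$, and both contain $1/(k+i)$ and $k/(k+i)$.

We use the weighted Wiener lemma [GRS]: *if $F\in\mathcal M_s$ has no real zero and $F-c\in\mathcal A$ for a constant $c\ne0$, then $1/F\in\mathcal M_s$.* It also holds in $\mathcal B_s$, because $\Lambda(1/F)=-F^{-2}\Lambda F$.

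Set $\chi(p)=e^{ip^2/4t}$ and
$$E_t[F]=\int\chi\,d\sigma_F,\qquad \delta_t[F]=E_t[F]-F(0).$$
Then $|E_t[F]|\le\|F\|_0$ and $E_t[F(-\cdot)]=E_t[F]$. By dominated convergence, $\delta_t[F]\to0$ as $t\to\infty$. For $0\le s\le2$,
$$|\chi(p)-1|\le2(|p|/\sqrt t)^s,\qquad |\delta_t[F]|\le2t^{-s/2}\|F\|_s. \tag{6}$$

Integrals over a parameter are taken pointwise in $k$. If the norm of the integrand has an integrable majorant, we may integrate the representing measures. The integral then lies in the same algebra, satisfies the triangle inequality, and commutes with $E_t$.

**Lemma 5.** *Let $0\le s\le1$.*

1. *If $F\in\mathcal B_0$ and $kF,k^2F\in\mathcal M_0$, then $|E_t[k^2F]|\le\|F\|_{\mathcal B_0}/2t$.*
2. *If $F\in\mathcal B_s$ and $kF\in\mathcal M_0$, then $|E_t[kF]|\le Ct^{-(1+s)/2}\|F\|_{\mathcal B_s}$.*
3. *If $\|kF\|_s\le1$ and $\|F\|_s\le B$ with $B>0$, then $|E_t[kF]|\le C(B/t)^s$.*
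4. *For $\xi\in\mathbb R$, $\ |E_t[e^{ik\xi}F]-\chi(\xi)E_t[F]|\le2(|\xi|/t)^s\|F\|_s$.*
5. *$|\delta_t[FG]-F(0)\delta_t[G]-G(0)\delta_t[F]|\le6t^{-s}\|F\|_s\|G\|_s$.*

*Proof.* Choose $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Put $\zeta_L(p)=\zeta(p/L)$. If $F,kF\in\mathcal M_0$, then $\sigma_{kF}=i\sigma_F'$ as distributions. Hence
$$E_t[kF]=\int\chi(1-\zeta_L)\,d\sigma_{kF}-i\int(\chi\zeta_L)'\,d\sigma_F. \tag{7}$$
Letting $L\to\infty$ gives
$$E_t[kF]=\frac1{2t}\lim_{L\to\infty}\int p\,\chi\zeta_L\,d\sigma_F. \tag{8}$$

*Part 1.* Apply (8) to $kF$. Since $ip\,\sigma_{kF}$ represents $\partial_k(kF)$, we get $E_t[k^2F]=(2it)^{-1}E_t[F+\Lambda F]$.

*Part 2.* The Fresnel integral $\Gamma(p)=\int_0^p\chi$ satisfies
$$|\Gamma(p)|\le C\min(|p|,\sqrt t)\le C|p|^st^{(1-s)/2}.$$
Since $\sigma_{\Lambda F}=-(p\sigma_F)'$,
$$\int\Gamma\zeta_L\,d\sigma_{\Lambda F}=\int p\chi\zeta_L\,d\sigma_F+\int\Gamma\,p\zeta_L'\,d\sigma_F .$$
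The last integral tends to zero by dominated convergence. Thus $E_t[kF]=(2t)^{-1}\int\Gamma\,d\sigma_{\Lambda F}$, which gives the bound.

*Part 3.* If $B\ge\sqrt t$, apply (6) to $kF$, which vanishes at $0$. Otherwise take $L=t/B>\sqrt t$ in (7). Then $|(\chi\zeta_L)'|\le Ct^{-1}|p|\mathbf 1_{|p|\le2L}$, so
$$|E_t[kF]|\le L^{-s}+CBL^{1-s}/t\le CL^{-s}.$$

*Part 4.* Use $\chi(p+\xi)=\chi(p)\chi(\xi)e^{ip\xi/2t}$.

*Part 5.* The expression is the integral, against $d\sigma_F(p)\,d\sigma_G(q)$, of
$$\chi(p+q)-\chi(p)-\chi(q)+1=\chi(p)\chi(q)(e^{ipq/2t}-1)+(\chi(p)-1)(\chi(q)-1).$$
Its modulus is at most $6(|pq|/t)^s$. ∎

## 3. Jost solutions and the scattering matrix

We recall standard facts for $V\in L^1_1$; see [DT]. Primes denote spatial derivatives, and $W(f,g)=fg'-f'g$.

The Jost solutions are $f_\pm(x,k)=e^{\pm ikx}h_\pm(x,k)$, where $h_\pm\to1$ as $x\to\pm\infty$. The functions $h_\pm$ are bounded and continuous for $\pm x\ge0$, $\operatorname{Im}k\ge0$. Put $W(k)=W(f_-,f_+)$. Then $V$ is resonant exactly when $W(0)=0$. For real $k\ne0$ we have $W(k)\neq0$, the transmission coefficient $T=2ik/W$ satisfies $|T|\le1$, and
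$$e_\pm(x,k):=T(k)f_\pm(x,k)=R_\mp(k)f_\mp(x,k)+f_\mp(x,-k). \tag{9}$$

Let $u_\pm=f_\pm(\cdot,0)$. **We translate so that $u_+(0)u_-(0)\ne0$, and so that $x_0=0$ in the resonant case.** The effect of translation on (5) is checked at the end of Section 5.

### The half-line

We work on $x\ge0$ and drop the subscript $+$. Objects with subscript $-$ are obtained by reflecting $x\mapsto-x$. The following identities hold for $\operatorname{Im}k\ge0$.

We have $h''+2ikh'=Vh$. With $D(z,k)=\int_0^ze^{2ikp}dp$,
$$h(x,k)=1+\int_x^\infty D(y-x,k)V(y)h(y,k)\,dy,\qquad h'(x,k)=-\int_x^\infty e^{2ik(y-x)}V(y)h(y,k)\,dy. \tag{10}$$
In particular, $u'\in L^1(0,\infty)$ and $xu'(x)\to0$.

The function $\Phi=uh'-u'h$ vanishes at infinity and satisfies $\Phi'+2ik\Phi=-2iku'h$. Therefore
$$uh'-u'h=2ik\Psi,\qquad \Psi(x,k)=\int_x^\infty e^{2ik(y-x)}u'(y)h(y,k)\,dy. \tag{11}$$
Up to sign, $\Psi(0,\cdot)$ is the function that [EKMT, EHT], following Guseinov, estimate through the Marchenko equation.

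Define
$$a(k)=h(0,k)/u(0),\qquad g(k)=u(0)^2a(k)+2\Psi(0,k).$$
Since $2\Psi(0,0)=1-u(0)^2$, we have $a(0)=g(0)=1$. By (11),
$$f_\pm(0,k)=u_\pm(0)a_\pm(k),\qquad f_\pm'(0,k)=u_\pm'(0)a_\pm(k)\pm ik\,g_\pm(k)/u_\pm(0). \tag{12}$$

Let $\tilde u$ solve $\tilde u''=V\tilde u$ with $\tilde u(0)=0$ and $\tilde u'(0)=1/u(0)$. Gronwall's inequality gives $|\tilde u'|\le C$ on $[0,\infty)$. The function $v=h-ua$ satisfies
$$v''-Vv=-2ikh',\qquad v(0)=0,\qquad v'(0)=2ik\Psi(0,k)/u(0).$$
Use variation of constants, with kernel $u(y)\tilde u(x)-u(x)\tilde u(y)$, and integrate by parts once. This gives
$$h(x,k)=u(x)a(k)+k\,w(x,k), \tag{13}$$
where
$$\frac{w(x,k)}{2i}=\tilde u(x)\big(\Psi(0,k)+u(0)h(0,k)\big)+\int_0^x\big(u'(y)\tilde u(x)-u(x)\tilde u'(y)\big)h(y,k)\,dy. \tag{14}$$

**Lemma 6.** *Let $s\ge0$, and assume one of the following:*

* *(B) $V\in L^1_{1+s}$ and $X=\mathcal B_s$;*
* *(M) $V\in L^1_1$, $u'\in L^1_s(0,\infty)$ and $X=\mathcal M_s$.*

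*Then $a,g\in X$, and for $x\ge0$,*
$$\|h(x,\cdot)\|_X\le C,\qquad \|w(x,\cdot)\|_X\le C\langle x\rangle .$$
*Moreover, $a-1/u(0)$ and $g-u(0)$ belong to $\mathcal A$.*

*Proof.* For the assertions about $X$, it suffices to bound $h(x,\cdot)$ and show that $\Psi(0,\cdot)\in X$. The bound for $w$ then follows from (14), since $u'\in L^1$ and $u,\tilde u'$ are bounded.

*Case (B).* We have $\Lambda D(z,k)=ze^{2ikz}-D(z,k)$, so $\|D(z,\cdot)\|_{\mathcal B_s}\le3z(1+2z)^s$. The $n$th term of the iteration series for (10) therefore has $\mathcal B_s$ norm at most
$$\frac1{n!}\Big(3\int_0^\infty y(1+2y)^s|V(y)|\,dy\Big)^n .$$
This bounds $h$. From (10) we also get $u'\in L^1_s(0,\infty)$ and
$$\|h'(x,\cdot)\|_s\le C\int_x^\infty\langle y\rangle^s|V(y)|\,dy\le C/\langle x\rangle. \tag{15}$$

Now truncate the integral for $\Psi(0,k)$ at $y=L$. Apply $\Lambda$, use $k\partial_ke^{2iky}=y\partial_ye^{2iky}$, and integrate by parts. The boundary term is $O(L|u'(L)|)$, which tends to zero. With convergence uniform in $k$, we obtain
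$$\Lambda\Psi(0,k)=\int_0^\infty e^{2iky}\big[u'\Lambda h-u'h-yVuh-yu'h'\big]\,dy.$$
By (15), this integrand and that of $\Psi(0,k)$ have $\mathcal M_s$ norm at most $C\langle y\rangle^s(|u'|+y|V|)$, which is integrable. Thus $\Psi(0,\cdot)\in\mathcal B_s$.

*Case (M).* We use the reduction to a ZS–AKNS system, as in [FHMP]. Choose $x_1\ge0$ with $u\ge\frac12$ on $[x_1,\infty)$. There put $q=u'/u$, $\alpha=\Psi/u$ and $\beta=h+\alpha$. By (11),
$$h'=qh+2ik\alpha,\qquad \alpha'=-2ik\alpha-q\beta,\qquad \beta'=-q\alpha.$$
Hence
$$\alpha(x)=\int_x^\infty e^{2ik(y-x)}q\beta\,dy,\qquad \beta(x)=1+\int_x^\infty q\alpha\,dy .$$
Since $q\in L^1_s(x_1,\infty)$, Volterra iteration bounds $\alpha$, $\beta$ and $h$ in $\mathcal M_s$, uniformly for $x\ge x_1$.

For $0\le x\le x_1$, suppressing $k$,
$$h(x)=h(x_1)-D(x_1-x)h'(x_1)+\int_x^{x_1}D(y-x)V(y)h(y)\,dy .$$
Here $D(z)h'(x_1)=D(z)q(x_1)h(x_1)+(e^{2ikz}-1)\alpha(x_1)$ is bounded in $\mathcal M_s$ for $0\le z\le x_1$. Another Volterra iteration bounds $h$ on $[0,x_1]$. Then (11) gives $\Psi(0,\cdot)\in\mathcal M_s$.

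*The last assertion.* Since $D(z,\cdot)\in\mathcal A$, (10) gives $h-1\in\mathcal A$. Writing $h=1+(h-1)$ in (11) shows that $\Psi(0,\cdot)\in\mathcal A$. ∎

### The whole line

**Proposition 7.** *If $V\in L^1_{1+s}$ with $s\ge0$, then $T,R_\pm\in\mathcal B_s$. In the non-resonant case, also $1/W\in\mathcal B_s$.*

*If $V\in L^1_1$ is resonant and $f_0'\in L^1_s$, then $T\in\mathcal M_s$.*

For integer $s$ and $V\in L^1_{1+s}$, membership of $T,R_\pm$ in $\mathcal M_s$ is contained in [EHT, Theorem 2.2]. The proposition gains the derivative $k\partial_k$ under the same hypothesis.

*Proof.* Put $\gamma=u_+(0)/u_-(0)$. By (12),
$$W(k)=W(0)a_+a_-+2ikZ,\qquad Z=\tfrac12\big(\gamma^{-1}a_-g_++\gamma a_+g_-\big). \tag{16}$$
Lemma 6 gives $Z\in X$ and $Z-1\in\mathcal A$.

In the resonant case, $Z=1/T$ for real $k\ne0$. By continuity, $|Z|\ge1$ on $\mathbb R$. The Wiener lemma gives $T\in X$.

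In the non-resonant case, $W/(k+i)$ belongs to $\mathcal B_s\cap(2i+\mathcal A)$ and has no real zero. Hence $1/W$ and $k/W$ belong to $\mathcal B_s$.

Finally, (9) and (12) give, with a bar denoting evaluation at $-k$,
$$-R_+W=W(f_-,\bar f_+)=W(0)a_-\bar a_++ik\big(\gamma\bar a_+g_--\gamma^{-1}a_-\bar g_+\big).$$
Dividing by $W$ shows that $R_+\in\mathcal B_s$ whenever $V\in L^1_{1+s}$, with or without a resonance. The same holds for $R_-$ by reflection. ∎

In the resonant case $f_0=c_\pm u_\pm$, so $\gamma=c_-/c_+$. Then (16) gives
$$T(k)f_-(0,k)f_+(0,k)=f_0(0)^2M(k),\qquad M=\frac{a_+a_-}{Y},\qquad Y=\frac{c_+^2a_-g_++c_-^2a_+g_-}{2}. \tag{17}$$
Note that $M(0)=Y(0)=1$.

## 4. Proof of Theorem 1

For $V\in L^1_1$ and $t>0$, [EKMT, Lemma 3.1] states that
$$N_t(x,y)=E_t[Tf_-(x,\cdot)f_+(y,\cdot)],\qquad x\le y. \tag{18}$$
By (9) and unitarity of the scattering matrix, the even part of the function in brackets is $\frac12\sum_\pm e_\pm(x,k)e_\pm(y,-k)$; see [EKMT, (4.1)]. Thus, for all $x,y$,
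$$N_t(x,y)=\tfrac12\sum_\pm E_t\big[e_\pm(x,k)e_\pm(y,-k)\big]=N_t(y,x). \tag{19}$$

By (9), Lemma 6 and Proposition 7, $\sup_x\|e_\pm(x,\cdot)\|_0<\infty$. Hence $|N_t|\le C$ for all $t>0$. Also $N_t$ is continuous in $(x,y)$, by (15) and the joint continuity of $E_t[e^{ik\xi}F]$ in $(\xi,F)$.

Suppose $V\in L^1_{1+s}$ with $0\le s\le1$. Define the bounded function $\theta(x)=u_\pm(x)/u_\pm(0)$ for $\pm x\ge0$. We claim that
$$e_\pm(x,k)=\theta(x)e_\pm(0,k)+k\,r_\pm(x,k),\qquad \|r_\pm(x,\cdot)\|_{\mathcal B_s}\le C\langle x\rangle^{1+s}. \tag{20}$$
For $x\ge0$, (13) gives
$$f_+(x,k)=\theta(x)f_+(0,k)+k\rho(x,k),\qquad \rho(x,k)=w(x,k)+2iD(x/2,k)h(x,k).$$
By Lemma 6, $\|\rho(x,\cdot)\|_{\mathcal B_s}\le C\langle x\rangle^{1+s}$. By (9) and Proposition 7, the claim holds with $r_+=T\rho$ and $r_-=R_+\rho(x,k)-\rho(x,-k)$. The case $x\le0$ follows by reflection.

The identity in (20) also shows that $kr_\pm(x,\cdot)\in\mathcal M_0$. This verifies the side conditions in parts 1 and 2 of Lemma 5 below.

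**(a)** Take $s=0$. We have $e_\pm(0,k)=2ik\,h_\pm(0,k)/W(k)$, and $1/W\in\mathcal B_0$. So (20) gives $e_\pm=k\tilde r_\pm$ with $\|\tilde r_\pm(x,\cdot)\|_{\mathcal B_0}\le C\langle x\rangle$. Now (19) and Lemma 5(1) give (2).

**(b)** Here $\theta=f_0/f_0(0)$. Put $n(t)=N_t(0,0)$. By (17) and (18),
$$m(t)=n(t)/f_0(0)^2=E_t[M]\to1 .$$
Insert (20) into (19). Using $r_\pm(0,\cdot)=0$ and the symmetry of $N_t$, we get
$$N_t(x,y)=n(t)\theta(x)\theta(y)+\theta(x)b_t(y)+b_t(x)\theta(y)+d_t(x,y),$$
where
$$b_t(x)=N_t(x,0)-n(t)\theta(x)=\tfrac12\sum_\pm E_t[k\,r_\pm(x,k)e_\pm(0,-k)],$$
$$d_t(x,y)=-\tfrac12\sum_\pm E_t[k^2r_\pm(x,k)r_\pm(y,-k)].$$
Parts 1 and 2 of Lemma 5 give
$$|d_t(x,y)|\le C\langle x\rangle\langle y\rangle/t,\qquad |b_t(x)|\le C(\langle x\rangle/\sqrt t)^{1+s}. \tag{21}$$
For large $t$, $|n(t)|$ is bounded below, so $\phi_t$ is bounded. Completing the square,
$$N_t(x,y)-m(t)\phi_t(x)\phi_t(y)=d_t(x,y)-b_t(x)b_t(y)/n(t).$$
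Now (21) with $s=0$ proves (3).

**(c)** We have $\phi_t-f_0=f_0(0)b_t/n(t)$, so the first bound follows from (21). If $\int f_0\psi=0$, then $\int\phi_t\psi=\int(\phi_t-f_0)\psi$. Together with (3), this gives the second bound for large $t$. For $t$ in a bounded range it follows from $|N_t|\le C$. ∎

## 5. Proof of Theorem 2

We use case (M) of Lemma 6 on both half-lines. By Proposition 7, $T,M\in\mathcal M_s$.

**Step 1: dependence on $x$ and $y$.** Fix $F\in\mathcal M_s$. For $0\le\xi\le2x$ we claim that
$$E_t[e^{ik\xi}Fh(x,\cdot)]=e^{i\xi^2/4t}u(x)E_t[Fa]+O\big((\langle x\rangle/t)^s\big). \tag{22}$$
Lemma 5(4) removes the factor $e^{ik\xi}$. By (13), it remains to estimate $E_t[kFw]$. We have $\|kFw\|_s=\|F(h-ua)\|_s\le C$ and $\|Fw\|_s\le C\langle x\rangle$. So Lemma 5(3) proves (22).

Take $F=Tf_-(0,\cdot)$ and $\xi=x$. By (18),
$$N_t(x,0)=e^{ix^2/4t}\theta(x)n(t)+O\big((\langle x\rangle/t)^s\big).$$
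The same holds for $x\le0$ by reflection. Thus, for large $t$,
$$\phi_t(x)=e^{ix^2/4t}f_0(x)+O\big((\langle x\rangle/t)^s\big).$$
The left side of (3) is bounded, and $\min(1,z)\le z^s$. Since $\phi_t$ and $f_0$ are bounded, it follows that
$$N_t(x,y)=m(t)e^{i(x^2+y^2)/4t}f_0(x)f_0(y)+O\big((\langle x\rangle\langle y\rangle/t)^s\big). \tag{23}$$
For $t$ in a bounded range, (23) is trivial.

**Step 2: computation of $m(t)$.** Apply (22) with $F=1$, $x=y$ and $\xi=2y$ inside the integral defining $\Psi(0,k)$. Since $u'\in L^1_s$,
$$E_t[g]=E_t[a]\Big(u(0)^2+\int_0^\infty e^{iy^2/t}(u^2)'(y)\,dy\Big)+O(t^{-s}).$$
On the two half-lines this reads
$$E_t[g_\pm]=E_t[a_\pm](1-\mu_\pm)+O(t^{-s}),\qquad \mu_\pm=\int_0^\infty(1-e^{iy^2/t})\frac{d}{dy}u_\pm(\pm y)^2\,dy .$$
By (6), both $\mu_\pm$ and $\delta_t[a_\pm]$ are $O(t^{-s/2})$. Hence
$$\delta_t[g_\pm]=\delta_t[a_\pm]-\mu_\pm+O(t^{-s}).$$

All of $a_\pm,g_\pm,Y,M$ equal $1$ at $k=0$. Also $c_+^2+c_-^2=2$ and $c_+^2\mu_++c_-^2\mu_-=2\mu$. Apply Lemma 5(5) to the definition of $Y$ and to $MY=a_+a_-$:
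$$\delta_t[Y]=\delta_t[a_+]+\delta_t[a_-]-\mu(t)+O(t^{-s}),$$
$$\delta_t[M]+\delta_t[Y]=\delta_t[a_+]+\delta_t[a_-]+O(t^{-s}).$$
Subtracting gives $m(t)=1+\delta_t[M]=1+\mu(t)+O(t^{-s})$. With (23), this proves (5) in the translated coordinates.

**Step 3: undoing the translation.** A fixed translation changes each of $e^{ix^2/4t}$ and $\operatorname{sgn}(x)(1-e^{ix^2/t})$ by $O((\langle x\rangle/t)^s)$. Indeed, both functions are bounded and $C^1$, with derivative at most $2|x|/t$ in modulus. Since $f_0'\in L^1_s$, the translation changes $\mu(t)$ by $O(t^{-s})$. So (5) holds in the original coordinates. ∎

## 6. Proof of Theorem 4

In (a) and (b), sufficiency follows from Corollary 3 and Theorem 2. We prove necessity.

By (4) and its reflection, the sign assumption has two consequences. First, $\operatorname{sgn}(y)f_0f_0'$ has a single sign for large $|y|$. Second, by Tonelli's theorem,
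$$f_0'\in L^1_j\iff V\in L^1_{j+1}\qquad(j=1,2). \tag{24}$$

We use complex momenta $k=(1+i)\kappa/2$ with $\kappa\downarrow0$. Formula (17) remains valid there, and $M(k)\to1$.

**Lemma 8.** *Under the sign assumption, if $M(k)=1+O(\kappa)$, then $f_0'\in L^1_1$.*

*Proof.* By (11) and (13),
$$\frac ga=1-\int_0^\infty(1-e^{2iky})(u^2)'\,dy+\frac{2k}{a}\int_0^\infty e^{2iky}u'w\,dy. \tag{25}$$
For large $y$ we have $(w/u)'=2i\Psi/u^2$, and $\Psi(y,k)\to0$ as $y\to\infty$, uniformly in $k$. Together with (14), this gives $|w(y,k)|\le C_\varepsilon+\varepsilon y$ for every $\varepsilon>0$.

Put
$$J(\kappa)=\int_{\mathbb R}(1-e^{-\kappa|y|})|f_0'(y)|\,dy .$$
Since $\kappa ye^{-\kappa y}\le1-e^{-\kappa y}$, the last term of (25) is bounded by $C_\varepsilon\kappa+C\varepsilon J$. Using $1/M=\frac12\sum_\pm c_\pm^2g_\pm/a_\pm$ and the hypothesis, we get
$$\Big|\int_{\mathbb R}(1-e^{2ik|y|})\operatorname{sgn}(y)f_0f_0'\,dy\Big|\le C_\varepsilon\kappa+C\varepsilon J .$$

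Now $\operatorname{Re}(1-e^{2ik|y|})\ge1-e^{-\kappa|y|}$. For large $|y|$, the factor $\operatorname{sgn}(y)f_0f_0'$ has one sign and $|f_0|$ is bounded below. So the left side is at least $cJ-C\kappa$ with $c>0$. Taking $\varepsilon$ small gives $J=O(\kappa)$. Fatou's lemma then gives $\int|y||f_0'|<\infty$. ∎

Next we take Laplace transforms in time. Let $\lambda_j<0$ be the finitely many eigenvalues of $H$, with real normalized eigenfunctions $\psi_j$. Computing the continuous kernel of $(H-k^2)^{-1}P_{ac}$ in two ways gives, for $x\le y$,
$$i\int_0^\infty e^{-\kappa^2t/2}K_t(x,y)\,dt=\frac{i}{2k}T(k)f_-(x,k)f_+(y,k)-\sum_j\frac{\psi_j(x)\psi_j(y)}{\lambda_j-k^2}. \tag{26}$$
The sum equals a constant plus $O(\kappa^2)$. The same transform sends $(4\pi it)^{-1/2}$ to $i/2k$. It sends any function bounded by $C\min(t^{-1/2},t^{-3/2})$ to a constant plus $O(\kappa)$.

**(a)** Assume (1). Then (26) at $x=y=0$ gives $(M(k)-1)/k=O(1)$. By Lemma 8, $f_0'\in L^1_1$. Corollary 3(a) now gives $\mu(t)=O(1/t)$.

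Let $d\nu=|f_0f_0'|\mathbf 1_{|y|>L}\,dy$, with $L$ large and fixed. The region $|y|\le L$ contributes $O(1/t)$ to $\mu$. Taking imaginary parts and putting $\tau=1/t$, we find
$$\Big|\int\sin(\tau y^2)\,d\nu(y)\Big|\le C\tau .$$
This holds for all $\tau>0$, because $\nu$ is finite. Integration against $\varepsilon^{-2}e^{-\tau/\varepsilon}d\tau$ gives
$$\int\frac{y^2}{1+\varepsilon^2y^4}\,d\nu(y)\le C.$$
Let $\varepsilon\to0$. Then $f_0'\in L^1_2$, and (24) gives $V\in L^1_3$.

**(b)** Translate so that $V=0$ on $(-\infty,0]$. There $f_0=c_-\ne0$ and $f_-=e^{-ikx}$. The assumed expansion gives $K_t(-1,0)-K_t(0,0)=O(t^{-3/2})$. By (26),
$$\frac{e^{ik}-1}{k}M(k)=\text{const}+O(\kappa).$$
Since $M(k)\to1$, this forces $M(k)=1+O(\kappa)$. Lemma 8 and (24) give $V\in L^1_2$.

**(c)** The even and odd parts of $H$ are the Neumann and Dirichlet operators on $(0,\infty)$. For $k>0$, the Jost solution is, up to a unimodular constant,
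$$f(x,k)=\big(\pi k\langle x\rangle/2\big)^{1/2}H^{(1)}_{1/4}(k\langle x\rangle).$$
In the Neumann case, let $\varphi(x,\lambda)$ be the solution with Cauchy data $(1,0)$, and let $j(k)=f'(0,k)$. In the Dirichlet case, use the data $(0,1)$ and $j(k)=f(0,k)$.

In each case choose a real $\psi\in C_c^\infty(0,\infty)$ such that $\hat\psi(\lambda)=\int\psi\,\varphi(\cdot,\lambda)$ is nonzero at $\lambda=0$. The Weyl–Titchmarsh formula for the half-line operator gives
$$I(t):=\langle\psi,e^{-itH}P_{ac}\psi\rangle=\int_0^\infty e^{-it\lambda}\omega(\lambda)\,d\lambda,\qquad \omega(\lambda)=\frac{\sqrt\lambda\,\hat\psi(\lambda)^2}{\pi|j(\sqrt\lambda)|^2}.$$

The function $\omega$ is smooth on $(0,\infty)$. It decays rapidly at infinity, with its derivatives. This follows from the Hankel asymptotics and the identity $\hat\psi=\lambda^{-n}\widehat{H^n\psi}$.

By the Bessel series, in both cases $j(k)$ is $k^{1/4}$ times a convergent power series in $k^{1/2}$ with nonzero constant term. So near $0$, $\omega$ is a convergent power series in $\lambda^{1/4}$ starting with $c\lambda^{1/4}$, where $c>0$. In particular, $|\omega''|\le C\lambda^{-7/4}$ on $(0,\infty)$.

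Two integrations by parts give $I(t)=-t^{-2}\int_0^\infty(e^{-it\lambda}-1)\omega''\,d\lambda$. By rescaling and dominated convergence,
$$t^{5/4}I(t)\to\frac{3c}{16}\int_0^\infty(e^{-i\lambda}-1)\lambda^{-7/4}\,d\lambda .$$
The limit is nonzero, since its real part is negative.

Extend the two test functions evenly and oddly, respectively. The $2\times2$ matrix of $t^{5/4}e^{-itH}P_{ac}$ between them is diagonal and has an invertible limit. An invertible matrix is not a limit of matrices of rank at most one. This proves (c).

**(d)** Here $N_t(x,y)=e^{i(x-y)^2/4t}$. On $[0,1]^2$, the continuous kernel $e^{i(x-y)^2/4}$ has a nonzero $2\times2$ minor. It therefore has positive $L^\infty$ distance from the kernels of rank at most one. By scaling, $N_t$ has the same distance from them on $[0,\sqrt t]^2$. On that square $\langle x\rangle^\sigma\langle y\rangle^\sigma\le Ct^\sigma$, which gives the claim. ∎
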